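\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\F}{\mathcal F_0}
\newcommand{\oDo}{\stackrel{d}{\longrightarrow}}
\newcommand{\nri}{n\rightarrow\infty}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf A Short Consistency Proof \\
for the Discontinuity-Adjusted Wild Bootstrap \\
in Right-Censored Competing Risks Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Summary} \vspace{-.3cm}
\end{center}
\noindent
Tied event times change the limit distribution of Nelson-Aalen estimators,
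and \cite{dobler17} adjusted the wild bootstrap to account for this.
The consistency proof given there cuts the time axis at finitely many discontinuities,
applies central limit theorems to the pieces, and joins the limits.
We give a shorter proof.
By Skorokhod's embedding, the bootstrap process has, given the data,
exactly the distribution of a Brownian motion read along a random clock.
The clock converges uniformly by the strong law of large numbers,
and the theorem follows because Brownian paths are continuous.
No central limit theorem and no tightness criterion is used.
The number of discontinuities may be infinite,
and convergence in probability improves to almost sure convergence.
The results for multivariate Nelson-Aalen estimators and for Aalen-Johansen estimators
are deduced from the same representation.

\newpage

\section{Introduction}
\label{sec:intro}

Time-simultaneous confidence bands in survival analysis are commonly calibrated
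by the wild bootstrap; cf.\ \cite{lin97} and \cite{beyersmann13}.
Its usual form is designed for continuous cumulative hazard functions.
\cite{dobler17} showed that it has the wrong limit if event times are tied,
proposed an adjustment, and proved its consistency
for hazards with finitely many discontinuities.
The purpose of this article is to give a simpler proof of that result.
Theorem numbers of \cite{dobler17} refer to the arXiv version.

Consider $k$ competing risks and i.i.d.\ observations $(X_i,\delta_i)$, $i = 1,2,\dots$.
Here $X_i \geq 0$ is the event or censoring time, whichever is smaller,
and $\delta_i \in \{0,1,\dots,k\}$ is the event type, with $0$ indicating censoring.
Let $\F$ be the $\sigma$-field generated by these data, and put
\[
 N_{ji}(t) = 1\{X_i \leq t,\ \delta_i = j\}, \qquad
 N_j(t) = \sum_{i=1}^n N_{ji}(t), \qquad
 Y(t) = \sum_{i=1}^n 1\{X_i \geq t\}.
\]
With $H_j(t) = E N_{j1}(t)$ and $\bar H(t) = P(X_1 \geq t)$,
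the cause-specific cumulative hazard functions and their Nelson-Aalen estimators are
\[
 A_j(t) = \int_0^t \frac{\dd H_j}{\bar H}
 \qquad \text{and} \qquad
 \wh A_j(t) = \int_0^t \frac{\dd N_j}{Y}, \qquad j=1,\dots,k.
\]
Their sums over $j$ are denoted by $A$ and $\wh A$.
Integrals extend over $[0,t]$, integrators vanish at $0-$,
$\Delta f(t) = f(t) - f(t-)$, and quotients with denominator zero are set to zero.

Throughout, $K>0$ is a terminal time with $\bar H(K) > 0$.
This is the standing assumption of \cite{dobler17}, as completed in the erratum by \cite{dobler24}.
We write $\|\cdot\|$ for the supremum norm on $[0,K]$,
maximized over the components in the case of vectors.
The Glivenko-Cantelli theorem gives $\|Y/n - \bar H\| \to 0$ and $\|N_j/n - H_j\| \to 0$ almost surely.
Since $\Delta \wh A_j = \Delta N_j / Y$, $\Delta A_j = \Delta H_j/\bar H$,
and $\|\Delta f\| \leq 2 \|f\|$, it follows that
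\begin{equation}
\label{eq:gc}
 \| n/Y - 1/\bar H \| \to 0
 \quad \text{and} \quad
 \| \Delta \wh A_j - \Delta A_j \| \to 0
 \qquad \text{almost surely.}
\end{equation}

For a bootstrap process $Z_n$, the statement
``given $\F$, $Z_n \oDo U$ outer almost surely'' means that
\begin{equation}
\label{eq:bl}
 \sup_f \big| E( f(Z_n) \mid \F) - E f(U) \big|
\end{equation}
is bounded by random variables which tend to zero almost surely.
The supremum is over all $f$ with $|f| \leq 1$ and $|f(x) - f(y)| \leq \|x-y\|$.
This implies conditional weak convergence in outer probability; cf.\ \cite{vaart96}.
For fixed data, each $Z_n$ below is a linear function of finitely many multipliers,
so the conditional expectation is an ordinary integral over these.

Earlier consistency proofs rest on central limit theorems.
For absolutely continuous hazards, \cite{bluhmki19} give one proof by Rebolledo's martingale
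central limit theorem and another by finite-dimensional convergence and a tightness criterion.
\cite{dietrich25} develop the martingale approach for a general class of statistics.
In the presence of ties, \cite{dobler17} uses Rebolledo's theorem between successive discontinuities
and a conditional central limit theorem of \cite{beyersmann13} at the discontinuities.
The pieces are then joined in a product space by two continuous mappings.
This construction is the reason for assuming finitely many discontinuities (Condition~2.1 there).

Our tool is classical.
The embedding of sums into Brownian motion is due to \cite{skorokhod65},
and it is a textbook route to Donsker's theorem;
see \citet[Section~37]{billingsley95} and \citet[Section~8.1]{durrett19}.
Approximations of sums of multipliers times indicators by time-changed Brownian motions
are also known, under stronger moment assumptions;
see \cite{horvath00} and, for the weighted bootstrap, \cite{hks00}.
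What we add is the observation that embedding the data-weighted multipliers, with the data held fixed,
moves all discontinuities into the clock.
There they are harmless, because the clock is monotone and only needs a law of large numbers.

Section~\ref{sec:univ} contains the main theorem, for a single Nelson-Aalen estimator.
It is extended to all risks jointly in Section~\ref{sec:mult}
and to cumulative incidence functions in Section~\ref{sec:aje}.
Section~\ref{sec:disc} closes with some comments.
The proofs are in Appendices~\ref{app:univ}--\ref{app:aje};
the first of these is the complete proof of the main theorem.

\section{The Adjusted Wild Bootstrap for a Single Nelson-Aalen Estimator}
\label{sec:univ}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ multipliers with mean zero and variance one,
independent of the data.
The adjusted wild bootstrap version of $\sqrt n(\wh A_1 - A_1)$ is
\[
 \wh W_1(t) = \sqrt n \sum_{i=1}^n \xi_i \int_0^t \sqrt{1 - \Delta \wh A_1(u)}\, \frac{\dd N_{1i}(u)}{Y(u)},
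\]
and the variance functions to be reproduced are
\[
 \sigma_j^2(t) = \int_0^t \frac{1 - \Delta A_j(u)}{\bar H(u)} \dd A_j(u), \qquad j=1,\dots,k.
\]
The following is Theorem~2.2 of \cite{dobler17}, without the restriction on the discontinuities
and with a stronger mode of convergence.

\begin{thm}
\label{thm:main}
 Given $\F$ and as $\nri$,
 \[
  \wh W_1 \oDo U_1 \qquad \text{outer almost surely, hence in outer probability,}
 \]
 on the c\`adl\`ag space $D[0,K]$ with the supremum norm.
 The limit $U_1$ is a zero-mean Gaussian martingale with variance function $\sigma_1^2$.
\end{thm}

The proof in Appendix~\ref{app:univ} runs as follows.
Given the data, $\wh W_1$ is a random walk whose steps are ordered by the event times.
It therefore has the distribution of $B \circ V_n$, where $B$ is a standard Brownian motion,
\begin{equation}
\label{eq:clock}
 V_n(t) = n \sum_{i=1}^n \tau_i \int_0^t \frac{1 - \Delta \wh A_1(u)}{Y^2(u)} \dd N_{1i}(u),
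\end{equation}
and the $\tau_i \geq 0$ are i.i.d.\ with mean one.
This clock tends uniformly to $\sigma_1^2$.
Hence $B \circ V_n$ is uniformly close to $U_1 = B \circ \sigma_1^2$, whatever the jumps of $\sigma_1^2$ are.

\begin{rem}
 With $\tau_i = 1$, formula \eqref{eq:clock} is the Greenwood-type variance estimator.
 With $\tau_i = \xi_i^2$, it is the wild bootstrap variance estimator of \cite{dobler17}.
 Lemma~\ref{lem:clock} thus also shows that both are uniformly strongly consistent.
 The fourth moments assumed there for the second estimator are not needed.
\end{rem}

\section{Extension to Nelson-Aalen Estimators for Several Competing Risks}
\label{sec:mult}

Ties make the estimators for different risks asymptotically dependent.
The limit of $(\sqrt n (\wh A_j - A_j))_{j \leq k}$ in Theorem~3.1 of \cite{dobler17}
is the zero-mean Gaussian martingale $(U_1,\dots,U_k)$ with
\begin{equation}
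\label{eq:cov}
 \var U_j(t) = \sigma_j^2(t), \qquad
 \cov(U_j(t),U_\ell(t)) = - \sum_{u \leq t} \frac{\Delta A_j(u) \Delta A_\ell(u)}{\bar H(u)}
 \quad (j \neq \ell).
\end{equation}
To resample it, take i.i.d.\ multipliers $\xi_{j \ell i}$, $1 \leq j,\ell \leq k$, as before and define
\begin{align*}
 Z_{jj}(t) & = \sqrt n \sum_{i=1}^n \xi_{jji} \int_0^t \sqrt{1 - \Delta \wh A(u)}\, \frac{\dd N_{ji}(u)}{Y(u)}, \\
 Z_{j\ell}(t) & = \sqrt n \sum_{i=1}^n \xi_{j \ell i} \int_0^t \sqrt{\tfrac12 \Delta \wh A_j(u)}\, \frac{\dd N_{\ell i}(u)}{Y(u)}
 \qquad (j \neq \ell).
\end{align*}
From here on, $\wh W_1, \dots, \wh W_k$ denote the components of the multivariate scheme of \cite{dobler17}:
\begin{equation}
\label{eq:mult}
 \wh W_j = Z_{jj} + \sum_{\ell \neq j} \sign(\ell - j) \, (Z_{j \ell} + Z_{\ell j}).
\end{equation}
The next result contains Theorem~3.2 of that article.

\begin{thm}
\label{thm:mult}
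 Given $\F$ and as $\nri$,
 \[
  (\wh W_1,\dots,\wh W_k) \oDo (U_1,\dots,U_k) \qquad \text{outer almost surely}
 \]
 on $D^k[0,K]$ with the $\max$-$\sup$-norm.
\end{thm}

The $k^2$ processes $Z_{j\ell}$ are conditionally independent,
so each can be given its own Brownian motion; see Appendix~\ref{app:mult}.

\section{Extension to Aalen-Johansen Estimators}
\label{sec:aje}

Let $k=2$. The survival function and the cumulative incidence functions are
\[
 S(t) = \prod_{u \leq t} (1 - \mathrm d A(u))
 \qquad \text{and} \qquad
 F_j(t) = \int_0^t S(u-) \dd A_j(u),
\]
with $S(0-) = 1$.
Substituting $\wh A_j$ for $A_j$ gives the Kaplan-Meier and Aalen-Johansen estimators $\wh S$ and $\wh F_j$.
The limit of $\sqrt n (\wh F_1 - F_1)$, in the corrected form of \cite{dobler24}, is
\[
 U_{F_1}(t) = \int_0^t \frac{1 - F_2(u) - F_1(t)}{1 - \Delta A(u)} \dd U_1(u)
  + \int_0^t \frac{F_1(u) - F_1(t)}{1 - \Delta A(u)} \dd U_2(u).
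\]
For the denominators to be non-zero we need $\Delta A(K) < 1$.
As $\Delta A(u) \leq 1 - \bar H(K)$ for $u < K$, we then have $\|\Delta A\| < 1$.
Let $\wh W_{F_1}$ be defined like $U_{F_1}$, with $\wh F_j, \wh A, \wh W_j$ in place of $F_j, A, U_j$.

\begin{thm}
\label{thm:aje}
 Let $\Delta A(K) < 1$. Given $\F$ and as $\nri$,
 \[
  \wh W_{F_1} \oDo U_{F_1} \qquad \text{outer almost surely}
 \]
 on $D[0,K]$ with the supremum norm.
 The same holds if $F_j(u)$ and $\wh F_j(u)$ are replaced by their left-hand limits in both processes.
\end{thm}

The version with left-hand limits is the one stated in Theorem~4.2 of \cite{dobler17}.
In view of the erratum, the first version is the one to use for confidence bands.
Both are proved in Appendix~\ref{app:aje}.

\section{Discussion}
\label{sec:disc}

The argument treats continuous, discrete, and mixed event time distributions alike,
and the points at which ties occur may even be dense in $[0,K]$.
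It also displays the role of the adjustment.
Without the factor $(1 - \Delta \wh A_1)^{1/2}$, Proposition~\ref{prop:key} still applies,
but the clock then converges to $\int_0^\cdot \bar H^{-1} \dd A_1$,
which exceeds $\sigma_1^2$ from the first jump of $A_1$ on.

We have only considered the bootstrap theorems.
The unconditional limit theorems for the estimators were quoted to explain the choice of the limit processes,
and our proofs do not use them.
Data-dependent multipliers, such as those of the weird bootstrap, are not treated here.

\appendix

\section{Proof for a Single Nelson-Aalen Estimator}
\label{app:univ}

We use the following facts about a standard Brownian motion $B$; see e.g.\ \citet[Chapter~7]{durrett19}.
Its paths are continuous, and $a^{-1}B(a^2\,\cdot)$ is a standard Brownian motion for $a>0$.
For a finite stopping time $s$, the process $B(s+\cdot) - B(s)$ is a standard Brownian motion
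independent of the path up to $s$.
For $l<0<r$, the hitting time $\tau$ of $\{l,r\}$ satisfies
$P(B(\tau) = r) = -l/(r-l)$ and $E\tau = -lr = E B(\tau)^2$.

The first lemma is Skorokhod's embedding.
We include its standard proof, following \citet[Section~8.1]{durrett19}.

\begin{lem}
\label{lem:embed}
 There is a random variable $\tau \geq 0$ with $E\tau = 1$,
 whose distribution depends only on that of $\xi_1$, with the following property.
 For all $a_1,\dots,a_m > 0$ there are, on one probability space,
 a standard Brownian motion $B$ and i.i.d.\ copies $\tau_1,\dots,\tau_m$ of $\tau$ such that
 \[
  \Big( B\Big( \sum_{i \leq q} a_i^2 \tau_i \Big) \Big)_{q \leq m}
  \stackrel{d}{=} \Big( \sum_{i \leq q} a_i \xi_i \Big)_{q \leq m}.
 \]
\end{lem}

\begin{proof}
 Let $\mu$ be the distribution of $\xi_1$ and $c = E\xi_1^+ = E\xi_1^- > 0$.
 Let $\nu$ have mass $\mu(\{0\})$ at $(0,0)$
 and the $\mu \otimes \mu$-density $(r-l)/c$ on $\{l<0<r\}$.
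 For bounded measurable $f$,
 \[
  \mu(\{0\}) f(0) + \frac1c \iint_{l<0<r} \big( r f(l) - l f(r) \big) \, \mu(\mathrm dl)\, \mu(\mathrm dr) = \int f \dd\mu .
 \]
 The case $f = 1$ shows that $\nu$ is a probability measure.
 Draw $(L,R) \sim \nu$ independently of $B$, and let $\tau$ be the hitting time of $\{L,R\}$.
 The left-hand side above is then $E f(B(\tau))$.
 Thus $B(\tau) \sim \mu$ and $E \tau = E B(\tau)^2 = 1$.

 Now draw i.i.d.\ pairs $(L_i,R_i) \sim \nu$ independently of $B$.
 Starting from $s_0 = 0$, let $\tau_i$ be the time at which
 $\beta_i = a_i^{-1}\big( B(s_{i-1} + a_i^2 \, \cdot) - B(s_{i-1}) \big)$ first hits $\{L_i,R_i\}$,
 and put $s_i = s_{i-1} + a_i^2 \tau_i$.
 Given the pairs, $s_{i-1}$ is a finite stopping time,
 so $\beta_i$ is a standard Brownian motion independent of the earlier steps.
 Hence the $(\beta_i(\tau_i),\tau_i)$ are i.i.d.\ copies of $(B(\tau),\tau)$,
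 and $B(s_q) = \sum_{i \leq q} a_i \beta_i(\tau_i)$.
\end{proof}

In the next two statements, $j$ is a fixed risk,
$w_n \geq 0$ is a function on $[0,K]$ computed measurably from the data,
and $w \geq 0$ is a bounded, measurable, deterministic function.
We suppose that $\|w_n - w\| \to 0$ almost surely and put $v(t) = \int_0^t w \dd H_j$.

\begin{lem}
\label{lem:clock}
 Let $\tau_1,\tau_2,\ldots \geq 0$ be i.i.d.\ with mean one and independent of the data, and let
 \[
  V_n(t) = \frac1n \sum_{i=1}^n \tau_i \int_0^t w_n \dd N_{ji}.
 \]
 Then $\|V_n - v\| \to 0$ almost surely.
\end{lem}

\begin{proof}
 Replacing $w_n$ by $w$ changes $V_n$ by at most $\|w_n - w\| \, n^{-1} \sum_{i \leq n} \tau_i \to 0$.
 After this replacement, $V_n$ is an average of i.i.d.\ non-decreasing functions with mean $v$,
 and the Glivenko-Cantelli argument applies:
 Choose $0 = t_0 < \dots < t_q = K$ with $v(t_p-) - v(t_{p-1}) \leq \epsilon$ for all $p$.
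 The strong law gives $V_n(t_p) \to v(t_p)$ and $V_n(t_p-) \to v(t_p-)$,
 so $\limsup_n \|V_n - v\| \leq \epsilon$ almost surely by monotonicity.
\end{proof}

We say that $Z_n$ is \emph{coupled} to $U$ if, for every value of the data,
there is a pair $(Z_n',U')$ such that $Z_n'$ has the conditional distribution of $Z_n$,
$U'$ has the distribution of $U$, and
\[
 E\big( 1 \wedge \|Z_n' - U'\| \big) \leq \eta_n,
\]
where the $\eta_n$ are measurable functions of the data which tend to zero almost surely.
In that case \eqref{eq:bl} is at most $2\eta_n$.
So coupling implies conditional weak convergence, outer almost surely.

\begin{prop}
\label{prop:key}
 The process
 $Z_n(t) = n^{-1/2} \sum_{i=1}^n \xi_i \int_0^t \sqrt{w_n} \dd N_{ji}$
 is coupled to $B \circ v$.
\end{prop}

\begin{proof}
 Define $V_n$ as in Lemma~\ref{lem:clock}, with $\tau_i$ distributed as in Lemma~\ref{lem:embed}.
 Fix the data and put $a_i^2 = n^{-1} \int_0^K w_n \dd N_{ji}$, $a_i \geq 0$. Then
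 \[
  Z_n(t) = \sum_{i:\, X_i \leq t} a_i \xi_i
  \qquad \text{and} \qquad
  V_n(t) = \sum_{i:\, X_i \leq t} a_i^2 \tau_i .
 \]
 Discard the individuals with $a_i = 0$ and sort the others by $X_i$, breaking ties arbitrarily.
 For each $t$, both sums run over the same initial segment of this list.
 Lemma~\ref{lem:embed} therefore provides a Brownian motion $B$
 and a process $V_n'$ with the conditional distribution of $V_n$
 such that $B \circ V_n'$ has the conditional distribution of $Z_n$.

 Let $\omega$ be the modulus of continuity of $B$ on $[0,v(K)+1]$, and let $0 < \epsilon \leq 1$.
 If $\|V_n' - v\| \leq \epsilon$, then $\|B \circ V_n' - B \circ v\| \leq \omega(\epsilon)$. Hence
 \[
  E\big( 1 \wedge \| B \circ V_n' - B \circ v \| \big)
  \leq P\big( \|V_n - v\| > \epsilon \mid \F \big) + E\big( 1 \wedge \omega(\epsilon) \big).
 \]
 As $\nri$, the first term on the right tends to zero almost surely,
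 by Lemma~\ref{lem:clock} and conditional dominated convergence.
 The second depends neither on $n$ nor on the data, and it tends to zero as $\epsilon \downarrow 0$.
 Take for $\eta_n$ the infimum of the right-hand side over $\epsilon = 1, \frac12, \frac13, \dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Apply Proposition~\ref{prop:key} with $j=1$,
 $w_n = (1 - \Delta \wh A_1)(n/Y)^2$, and $w = (1 - \Delta A_1)/\bar H^2$,
 which is permitted by \eqref{eq:gc}.
 Then $Z_n = \wh W_1$ and $v = \sigma_1^2$.
 The process $B \circ \sigma_1^2$ is a c\`adl\`ag zero-mean Gaussian martingale
 with variance function $\sigma_1^2$.
 As a continuous image of $B \in C[0,\sigma_1^2(K)]$,
 it is a tight Borel element of $(D[0,K],\|\cdot\|)$.
\end{proof}

\section{Proof for Several Nelson-Aalen Estimators}
\label{app:mult}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
 By \eqref{eq:gc}, Proposition~\ref{prop:key} applies to $Z_{jj}$ with $w_n = (1 - \Delta \wh A)(n/Y)^2$
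 and to $Z_{j\ell}$, $j \neq \ell$, with $w_n = \frac12 \Delta \wh A_j \, (n/Y)^2$.
 So $Z_{j\ell}$ is coupled to $G_{j\ell} = B_{j\ell} \circ v_{j\ell}$, where
 \[
  v_{jj}(t) = \int_0^t \frac{1 - \Delta A}{\bar H} \dd A_j,
  \qquad
  v_{j\ell}(t) = v_{\ell j}(t) = \frac12 \sum_{u \leq t} \frac{\Delta A_j(u) \Delta A_\ell(u)}{\bar H(u)}
  \quad (j \neq \ell).
 \]
 The $Z_{j\ell}$ involve disjoint sets of multipliers, so they are independent given the data.
 Take the $k^2$ couplings independent as well and add their error bounds.
 By \eqref{eq:mult}, the vector $(\wh W_1,\dots,\wh W_k)$ is coupled to the vector with components
 \[
  U_j = G_{jj} + \sum_{\ell \neq j} \sign(\ell - j) \, (G_{j\ell} + G_{\ell j}),
 \]
 where the Brownian motions $B_{j\ell}$ are independent.
 This is a zero-mean Gaussian process with independent increments, and
 \[
  \var U_j = v_{jj} + 2 \sum_{\ell \neq j} v_{j\ell} = \sigma_j^2,
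  \qquad
  \cov(U_j,U_\ell) = -2 v_{j\ell} \quad (j \neq \ell).
 \]
 These are the functions in \eqref{eq:cov}.
\end{proof}

\section{Proof for the Aalen-Johansen Estimator}
\label{app:aje}

\begin{proof}[Proof of Theorem~\ref{thm:aje}]
 We first check that the integrands converge.
 Put $\lambda(x) = -x^{-1} \log(1-x)$ for $0<x<1$, $\lambda(0) = 1$, and $\lambda(1) = 0$.
 This function is continuous on $[0,1)$, and
 $-\log S(t) = \int_0^t \lambda(\Delta A) \dd A$.
 The same identity holds for $\wh S$ and $\wh A$ once $\|\Delta \wh A\| < 1$,
 which by \eqref{eq:gc} is almost surely the case for large $n$.
 Lemma~\ref{lem:clock} with $\tau_i = 1$ and $w_n = \lambda(\Delta \wh A) \, n/Y$ gives $\|\wh S - S\| \to 0$.
 A second application, with $w_n = \wh S(\cdot -) \, n/Y$, gives $\|\wh F_j - F_j\| \to 0$ almost surely.

 With $\wh\gamma = 1/(1 - \Delta \wh A)$ we have
 \begin{equation}
 \label{eq:split}
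  \wh W_{F_1}(t) = \int_0^t (1 - \wh F_2) \wh\gamma \dd \wh W_1 + \int_0^t \wh F_1 \wh\gamma \dd \wh W_2
   - \wh F_1(t) \sum_{j=1}^2 \int_0^t \wh\gamma \dd \wh W_j ,
 \end{equation}
 and $U_{F_1}$ splits in the same way.
 Each of the four integrands $g_n$ in \eqref{eq:split} converges uniformly, almost surely,
 to its counterpart $g$ in $U_{F_1}$.
 Each $g$ has one-sided limits everywhere.
 It is therefore a uniform limit of step functions,
 that is, of finite linear combinations of indicators of intervals and points.
 All of this remains true with left-hand limits of $\wh F_j$ and $F_j$ in the integrands.

 Fix the data and let $(W_1',W_2'),(U_1',U_2')$ be the coupling of Appendix~\ref{app:mult}, with bound $\eta_n$.
 For a step function $h$, the integral $\int_0^\cdot h \dd x$ is a finite combination of increments of $x$,
 so $\| \int_0^\cdot h \dd x \| \leq C_h \|x\|$ for a constant $C_h \geq 1$.
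 If $M$ is $W_j'$ or $U_j'$, then $M$ has independent centered increments,
 and Doob's $L^2$-inequality gives
 $E \| \int_0^\cdot b \dd M \|^2 \leq 4 \int_0^K b^2 \dd (\var M)$
 for bounded measurable deterministic $b$.
 Splitting $g_n \dd W_j' - g \dd U_j'$ into
 $(g_n - h) \dd W_j'$, $h \dd (W_j' - U_j')$, and $(h-g) \dd U_j'$, we obtain
 \begin{align*}
  & E \Big( 1 \wedge \Big\| \int_0^\cdot g_n \dd W_j' - \int_0^\cdot g \dd U_j' \Big\| \Big) \\
  & \qquad \leq 2 \, \wh\sigma_j(K) \max_{i \leq n:\, X_i \leq K} |g_n(X_i) - h(X_i)|
   + C_h \eta_n + 2 \, \sigma_j(K) \|h - g\| .
 \end{align*}
 Here $\wh\sigma_j^2(K) = \var(\wh W_j(K) \mid \F)$, which tends to $\sigma_j^2(K)$ almost surely
 by Lemma~\ref{lem:clock} with $\tau_i = 1$, applied to each term of \eqref{eq:mult}.
 The bound is a measurable function of the data,
 and its limit superior is at most $4 \sigma_j(K) \|h-g\|$.
 Its infimum over a sequence of step functions $h \to g$ thus tends to zero almost surely.

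 So the four integrals in \eqref{eq:split} are jointly coupled to their counterparts.
 It remains to multiply by $\wh F_1 \in [0,1]$.
 For this, use
 \[
  \|\wh F_1 x - F_1 y\| \leq \|x-y\| + \|\wh F_1 - F_1\| \, \|y\|,
 \]
 where $y = \sum_{j} \int_0^\cdot (1 - \Delta A)^{-1} \dd U_j'$ has $E\|y\| < \infty$ by Doob's inequality.
 Hence $\wh W_{F_1}$ is coupled to $U_{F_1}$.
\end{proof}

\end{document}
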